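\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hf}{\widehat{(-)}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integrals and the anti-Yetter-Drinfeld module-contramodule correspondence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapiro showed that the functor $M\mapsto\Hom(H,M)^H$ from (stable) anti-Yetter-Drinfeld modules to contramodules is an equivalence if the Hopf algebra $H$ is finite dimensional or cosemisimple, in characteristic $0$. We show that a nonzero integral suffices, over any field. We prove the converse, already for stable modules, when $H$ has a modular pair in involution, when $S^2$ is inner or coinner, when $H$ is connected of characteristic $0$, and in several other cases. For arbitrary $H$ we prove that the functor on anti-Yetter-Drinfeld modules is an equivalence as soon as it is either exact or faithful, and that $H$ is then finitely generated over its coradical. Finally, for the infinite tensor power of a finite dimensional Hopf algebra $B$, we show that the correspondence holds exactly when the Cartan matrix of $B$-comodules is invertible over the ground field.
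\end{abstract}

\section{Introduction.}

Hopf-cyclic cohomology has two kinds of coefficients, the stable anti-Yetter-Drinfeld modules of \cite{hkrs} and the stable anti-Yetter-Drinfeld contramodules of \cite{brz}. This paper asks when they are the same. For a group algebra $kG$ both are described by equivariant families of vector spaces $M_g$, assembled into $\bigoplus M_g$ in the first case and into $\prod M_g$ in the second. Shapiro \cite{sh} traced this to the functor $M\mapsto\widehat M=\Hom(H,M)^H$. He proved, in characteristic $0$, that it is an equivalence if $H$ is finite dimensional or cosemisimple \cite[Proposition 4.4, Theorem 4.5, Proposition 4.7]{sh}. In both cases the space $J$ of integrals on $H$ is nonzero. The other Hopf algebras with $J\neq0$, such as quantized coordinate rings at roots of unity \cite{ad}, were left undecided there, because they might have non-rational finite dimensional contramodules.

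Theorem \ref{integral} shows that $J\neq0$ is always enough, in any characteristic. Proposition \ref{explicit} shows that the equivalence still replaces a direct sum by a product, and that the non-rational contramodules do not occur. This part is short, and its ingredients are known. They are the equivalence between injective comodules and projective contramodules \cite{pos,bbw} and the homological characterization of integrals \cite{lin,dnr}; see \cite{ps} for the general relation between projective generators and contramodules.

Most of the paper concerns the converse. For plain comodules it is immediate, since $\widehat k=J$. But $k$ is usually not an anti-Yetter-Drinfeld module, and there need not be any one dimensional such module \cite{halbig,hk}. The correspondence for coefficients could therefore hold even though the one for comodules fails. We prove two results that need no hypothesis on $H$. By Theorem \ref{criterion}, the functor on anti-Yetter-Drinfeld modules is an equivalence if and only if it is exact, and if and only if it is faithful. By Proposition \ref{coradical}, even the stable correspondence forces $H$ to be finitely generated over its coradical. Theorem \ref{summary} then says that the correspondence, stable or not, holds \emph{if and only if} $J\neq0$ for a large class of Hopf algebras. This class contains all commutative, cocommutative, quasitriangular and coquasitriangular Hopf algebras, all those with a modular pair in involution, and all connected ones in characteristic $0$.

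We do not prove the converse for every $H$, and Theorem \ref{cartan} identifies an obstacle. For $H=B^{\ot\infty}$ with $B$ finite dimensional, $J\neq0$ means that $B^*$ is semisimple, whereas the correspondence holds exactly when the Cartan matrix of $B^*$ is invertible over $k$. An unrestricted converse would thus imply that every non-semisimple finite dimensional Hopf algebra has a degenerate Cartan matrix. We know this statement only when $S^2$ is inner; see \cite{lorenz} and \cite[Theorem 6.6.1]{egno}.

Section \ref{prelim} recalls the adjoint pair of \cite{sh} and constructs a duality on free anti-Yetter-Drinfeld modules. Section \ref{critsec} uses this duality to prove the criterion for equivalence. Section \ref{intsec} relates the correspondence to integrals, and Section \ref{tensorsec} treats infinite tensor powers.

Throughout, $H$ is a Hopf algebra with bijective antipode $S$ over an arbitrary field $k$. Modules are left modules and comodules are right comodules. We write $\Delta(h)=h^1\ot h^2$ and $\rho(m)=m_0\ot m_1$. The category of comodules is $\Mc^H$, colinear maps are denoted by $\Hom(-,-)^H$, and linear maps by $\Hom(-,-)$. Numbered references to \cite{sh} are to the arXiv version of April 2017.

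\section{Anti-Yetter-Drinfeld modules and contramodules.}\label{prelim}

This section fixes notation and introduces the free modules on which our arguments rest.

\subsection{The adjoint pair.}

An \emph{$aYD$-module} is a module and comodule $M$ such that
\begin{equation}\label{ayd}
(hm)_0\ot(hm)_1=h^2m_0\ot h^3m_1S(h^1).
\end{equation}
The formula $\sigma(m)=m_1m_0$ defines a natural automorphism of $aYD$-modules, and $M$ is \emph{stable} if $\sigma=Id$.

A \emph{contramodule} is a vector space $N$ with a linear map $\alpha:\Hom(H,N)\to N$ such that
$$\alpha(x\mapsto\alpha(y\mapsto f(x\ot y)))=\alpha(h\mapsto f(h^1\ot h^2)),\qquad \alpha(\epsilon(-)n)=n.$$
In particular $H^*$ acts on it by $\chi n=\alpha(\chi(-)n)$. An \emph{$aYD$-contramodule} is a module and contramodule such that
\begin{equation}\label{aydc}
h\alpha(f)=\alpha\big(h^2f(S(h^3)-h^1)\big).
\end{equation}
It is \emph{stable} if $\sigma(n)=\alpha(h\mapsto hn)$ is the identity. All of these categories are abelian, with kernels and cokernels computed in vector spaces.

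For a comodule $M$, the space $\widehat M=\Hom(H,M)^H$ is a contramodule via $\alpha(\theta)(h)=\theta(h^1)(h^2)$. The functor $\hf$ has a left adjoint $N\mapsto N'$, where $N'$ is the quotient of the comodule $H\ot N$ by the relations $h\ot\alpha(f)=h^2\ot f(h^1)$. The unit is $n\mapsto(h\mapsto h\ot n)$ and the counit is $h\ot\phi\mapsto\phi(h)$. We use two known facts.

First, if $I$ is an injective comodule, then the counit at $I$ and the unit at $\widehat I$ are isomorphisms \cite{pos,bbw}. For $I=V\ot H$, with $V$ a vector space, $Id\ot\epsilon$ identifies $\widehat I$ with the free contramodule $\Hom(H,V)$.

Second, by \cite[Theorem 3.8, Corollary 3.9]{sh}, the actions
$$a\cdot\phi=a^2\phi(S(a^3)-a^1),\qquad a\cdot(h\ot n)=a^3hS(a^1)\ot a^2n$$
lift the adjunction, with the same unit and counit, to $aYD$-modules and $aYD$-contramodules. Both functors commute with $\sigma$, so the adjunction restricts to stable objects. These are identities in Sweedler notation, valid in any characteristic. Write $\hf_H$ for the functor on $aYD$-modules and $\hf_{st}$ for the functor on stable ones. Since the units and counits agree,
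\begin{equation}\label{implications}
\hf\text{ is an equivalence}\ \Rightarrow\ \text{so is }\hf_H\ \Rightarrow\ \text{so is }\hf_{st}.
\end{equation}

Let $J=\widehat k=\{\lambda\in H^*\mid\lambda(h^1)h^2=\lambda(h)1\}$ be the space of right integrals. The next lemma is a case of \cite[Proposition 3.2]{sh}.

\begin{lemma}\label{fd}
If $X$ is a finite dimensional comodule, then $x\ot\lambda\mapsto\lambda(S(x_1)-)x_0$ is a linear isomorphism $X\ot J\to\widehat X$.
\end{lemma}
\begin{proof}
The map $\Theta(x\ot\chi)=x_0\ot\chi(S(x_1)-)$ is an automorphism of $X\ot H^*=\Hom(H,X)$. Its inverse is given by the same formula with $S^2$ in place of $S$. A linear map $\phi:H\to X$ is colinear if and only if
$$\phi(h^1)_0\ot S(\phi(h^1)_1)h^2=\phi(h)\ot1.$$
For $\phi=\Theta(\sum x\ot\chi)$, applying $\mu\in H^*$ to the second factor turns this into $\Theta(\sum x\ot\chi\mu)=\mu(1)\Theta(\sum x\ot\chi)$. This holds for all $\mu$ exactly when $\sum x\ot\chi\in X\ot J$.
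\end{proof}

\begin{definition}
A comodule $M$ is \emph{divisible} if it is a quotient of an injective comodule, or equivalently if the counit $(\widehat M)'\to M$ is surjective. An $aYD$-module is divisible if it is so as a comodule.
\end{definition}

A right adjoint is faithful exactly when all its counits are epimorphisms. Thus each of $\hf$, $\hf_H$, $\hf_{st}$ is faithful if and only if every object of its source is divisible.

\subsection{Free modules and their duality.}

For a comodule $X$, let $F(X)=H\ot X$ with
$$a(h\ot x)=ah\ot x,\qquad\rho(h\ot x)=(h^2\ot x_0)\ot h^3x_1S(h^1).$$
This is the analogue of the free Yetter-Drinfeld module of \cite{cmz,bichon}. It is an $aYD$-module containing $X=1\ot X$ as a subcomodule. By \eqref{ayd}, colinear maps from $X$ to an $aYD$-module $M$ are the same as morphisms $F(X)\to M$. The functor $F$ is exact and preserves direct sums and directed unions, and
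\begin{equation}\label{sigmafree}
\sigma(h\ot x)=hx_1\ot x_0.
\end{equation}
In particular $H^{\ad}=F(k)$ is stable. Since $F(H)$ represents $M\mapsto\widehat M$, the functor $\hf_H$ is exact if and only if $F(H)$ is a projective $aYD$-module.

\begin{lemma}\label{covers}
If $I$ is an injective comodule, then so is $F(I)$, and every divisible $aYD$-module is a quotient of such an $F(I)$. Every $aYD$-contramodule is a quotient of $\widehat M$ for some $aYD$-module $M$ that is injective as a comodule.
\end{lemma}
\begin{proof}
The map $h\ot x\mapsto h^2\ot h^3xS(h^1)$ is a colinear isomorphism from $F(H)$ to $H\ot H$ with the coaction $Id\ot\Delta$. Its inverse is $h\ot y\mapsto h^2\ot S(h^3)yh^1$. Injective comodules are the summands of direct sums of copies of $H$, so $F(I)$ is injective. A colinear surjection $I\to M$ extends to a surjection $F(I)\to M$.

For an $H$-module $N$, the space $N\ot H$ is an $aYD$-module with coaction $Id\ot\Delta$ and action
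\begin{equation}\label{cofree}
h\cdot(n\ot x)=h^2n\ot h^3xS(h^1).
\end{equation}
The induced action on $\widehat{N\ot H}=\Hom(H,N)$ is $h\cdot f=h^2f(S(h^3)-h^1)$. If $N$ is an $aYD$-contramodule, its axioms therefore say that $\alpha:\widehat{N\ot H}\to N$ is a surjective morphism.
\end{proof}

If $X$ has a finite basis with $\rho(x_j)=\sum_lx_l\ot u_{lj}$, we give $X^*$ the coaction $\rho(x^l)=\sum_jx^j\ot S(u_{lj})$ in the dual basis. This is an exact anti-equivalence of the category of finite dimensional comodules. It extends to free modules.

\begin{proposition}\label{duality}
For finite dimensional comodules $X,Y$ there is a bijection $f\mapsto f^\vee$ from morphisms $F(X)\to F(Y)$ to morphisms $F(Y^*)\to F(X^*)$. It satisfies $(f'f)^\vee=f^\vee f'^\vee$, and $F(t)^\vee=F(t^*)$ for colinear $t:X\to Y$.
\end{proposition}
\begin{proof}
Let $(u_{lj})$ and $(v_{mi})$ be the coaction matrices of $X$ and $Y$. An $H$-linear map $f$ is given by $f(1\ot x_j)=\sum_ia_{ij}\ot y_i$. It is colinear if and only if, for all $m$ and $j$,
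$$\sum_ia_{ij}^2\ot a_{ij}^3v_{mi}S(a_{ij}^1)=\sum_la_{ml}\ot u_{lj}.$$
Applying the bijection $p\ot q\mapsto p^2\ot qp^1$ gives the equivalent condition
\begin{equation}\label{matrix}
\sum_ia_{ij}^1\ot a_{ij}^2v_{mi}=\sum_la_{ml}^2\ot u_{lj}a_{ml}^1.
\end{equation}
Put $b_{ji}=S(a_{ij})$. Applying $S\ot S$ to \eqref{matrix} and exchanging the two sides, we get
$$\sum_lb_{lm}^1\ot b_{lm}^2S(u_{lj})=\sum_ib_{ji}^2\ot S(v_{mi})b_{ji}^1.$$
This is condition \eqref{matrix} for the map $f^\vee(1\ot y^m)=\sum_lb_{lm}\ot x^l$. Since $S$ is bijective, so is $f\mapsto f^\vee$. The matrix of $f'f$ has entries $\sum_ia_{ij}a'_{pi}$, and $S$ reverses products, which gives the composition rule. The matrix of $F(t)$ has scalar entries, which gives the last claim.
\end{proof}

\section{A criterion for equivalence.}\label{critsec}

Exactness and faithfulness together give an equivalence for formal reasons. The purpose of this section is to show that, for $\hf_H$, each implies the other.

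\begin{lemma}\label{formal}
If $\hf$ is exact and faithful, then it is an equivalence. The same holds for $\hf_H$.
\end{lemma}
\begin{proof}
Both composites of the adjoint functors are right exact. By faithfulness and Lemma \ref{covers}, each object of the source is the cokernel of a morphism between objects that are injective as comodules. Each object of the target is the cokernel of a morphism between images of such objects. The counit and the unit are invertible on the terms of these presentations, hence everywhere.
\end{proof}

\begin{lemma}\label{finiterank}
Suppose that $\hf_H$ is exact, and let $X$ be a finite dimensional subcomodule of $I=H^{\oplus n}$. There are a finite dimensional subcomodule $W$ with $X\subset W\subset I$ and a morphism $e:F(I)\to F(W)$ that is the identity on $F(X)$.
\end{lemma}
\begin{proof}
The module $F(I)$ is projective. So the surjection $\bigoplus_VF(V)\to F(I)$, with $V$ ranging over the finite dimensional subcomodules of $I$, has a section. As $F(X)$ is finitely generated, the section carries it into finitely many summands. Let $e$ be the sum of the corresponding components of the section, and let $W$ be the sum of $X$ and the corresponding $V$.
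\end{proof}

\begin{proposition}\label{exactfaithful}
If $\hf_H$ is exact, then it is faithful.
\end{proposition}
\begin{proof}
Every $aYD$-module is a quotient of a direct sum of modules $F(X^*)$ with $X$ finite dimensional, so it suffices to show that these are divisible.

Embed $X$ in some $I=H^{\oplus n}$, and let $j:X\subset W$ and $e$ be given by Lemma \ref{finiterank}. Next embed $W^*$ in some $I_1=H^{\oplus r}$ and apply the lemma again. The resulting finite dimensional overmodule of $W^*$ can be written as $t^*:W^*\to T^*$ for a surjection $t:T\to W$. So we have a morphism $e_1:F(I_1)\to F(T^*)$ that restricts to $F(t^*)$ on $F(W^*)$.

Since $F(I)$ is projective, $e$ lifts along $F(t)$. Restricting the lift gives $s:F(X)\to F(T)$ with $F(t)s=F(j)$. By Proposition \ref{duality}, $s^\vee F(t^*)=F(j^*)$, which is surjective. Hence $s^\vee e_1:F(I_1)\to F(X^*)$ is surjective, and $F(X^*)$ is divisible by Lemma \ref{covers}.
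\end{proof}

In the other direction the duality gives only a finite approximation to projectivity. We pass to the limit by a Mittag-Leffler argument and a d\'evissage in the style of \cite{rg}.

\begin{proposition}\label{faithfulexact}
If $\hf_H$ is faithful, then it is exact.
\end{proposition}
\begin{proof}
By Lemma \ref{covers}, every $aYD$-module is a quotient of some $F(I)$ with $I$ injective. Call an inclusion $X\subset W$ of finite dimensional subcomodules of $H$ \emph{good} if, for every surjection $M\to M''$ of $aYD$-modules and every colinear $\phi:W\to M''$, the map $\phi|_X$ has a colinear lift to $M$. A good inclusion stays good when $X$ is shrunk or $W$ is enlarged.

\emph{Step 1: every finite dimensional $X\subset H$ has a good inclusion $X\subset W$.} Choose a surjection $q:F(I)\to F(X^*)$ and a finite dimensional subcomodule of $F(I)$ with image $1\ot X^*$. Write this subcomodule as $Y^*$, so that $q|_{Y^*}=j^*$ for an injection $j:X\to Y$.

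Let $t:T\to Y$ be any surjection of finite dimensional comodules. Since $F(I)$ is an injective comodule, $Y^*\to F(I)$ extends along $t^*$. Composing with $q$ gives a morphism $g:F(T^*)\to F(X^*)$ with $gF(t^*)=F(j^*)$. By Proposition \ref{duality}, $g=s^\vee$ for a morphism $s:F(X)\to F(T)$ with $F(t)s=F(j)$.

Now let $M\to M''$ be a surjection and let $\psi:Y\to M''$ be colinear. Take for $T$ a finite dimensional subcomodule of $Y\times_{M''}M$ that maps onto $Y$. Then $X\xrightarrow{s}F(T)\to M$ lifts $\psi j$. Finally, extend the inclusion $X\to H$ along $j$ to a colinear map $Y\to H$. Its image $W$ has the required property.

\emph{Step 2: consequences of goodness.} Let $X\subset W$ be good. Applying the definition to a surjection $F(I)\to F(W)$ shows that the inclusion $F(X)\to F(W)$ factors through the injective comodule $F(I)$. Hence, for any colinear map from $W$ to an $aYD$-module, its restriction to $X$ extends to $H$.

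Call a subcomodule $L\subset H$ \emph{closed} if every finite dimensional $X\subset L$ has a good inclusion $X\subset W$ with $W\subset L$. In that case any colinear map from a finite dimensional comodule to $F(L)$ lands in some $F(X)$, and so factors through an injective comodule. By Baer's criterion $F(L)$ is an injective comodule. Therefore $L\to F(L)$ extends to $H$, and $F(L)$ is a direct summand of the $aYD$-module $F(H)$.

\emph{Step 3: $F(L)$ is projective if $L$ is closed and of at most countable dimension.} Write $L=\bigcup X_n$ with every $X_n\subset X_{n+1}$ good. Let $p:M\to M''$ be a surjection and let $\phi:L\to M''$ be colinear. For each $n$ there is a colinear $g:H\to M$ with $pg=\phi$ on $X_n$: lift $\phi$ on $X_{n+1}$, restrict to $X_n$, and extend by Step 2.

We construct $g_n:H\to M$ with $pg_n=\phi$ on $X_{n+1}$ and $g_{n+1}=g_n$ on $X_n$. Given $g_n$, choose $g$ with $pg=\phi$ on $X_{n+2}$. Then $g_n-g$ maps $X_{n+1}$ into $\ker p$. By Step 2 there is a colinear $d:H\to\ker p$ equal to $g_n-g$ on $X_n$. Put $g_{n+1}=g+d$. The maps $g_n|_{X_n}$ glue to a lift of $\phi$.

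\emph{Step 4: $F(L)$ is projective for every closed $L$.} We use induction on $\kappa=\dim L$, which we may assume uncountable. A directed union of closed subcomodules is closed. A subcomodule of $L$ of dimension at most $\mu$, with $\mu$ infinite, lies in a closed subcomodule of $L$ of dimension at most $\mu$. Indeed, it is a directed union of at most $\mu$ finite dimensional subcomodules; adjoin a good $W\subset L$ for each, and repeat countably many times.

It follows that $L$ is the union of a continuous chain $(L_\beta)_{\beta<\kappa}$ of closed subcomodules of dimension less than $\kappa$, with $L_0=0$. Each $F(L_{\beta+1})$ is projective by induction, and has $F(L_\beta)$ as a summand by Step 2. So $F(L)$ is the direct sum of the projective complements.

By Step 1, $H$ is closed. Thus $F(H)$ is projective.
\end{proof}

Together with Lemma \ref{formal}, the two propositions prove the following.

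\begin{theorem}\label{criterion}
For any Hopf algebra $H$ with bijective antipode, the following are equivalent.
\begin{enumerate}
\item $\hf_H$ is an equivalence from $aYD$-modules to $aYD$-contramodules.
\item $\hf_H$ is exact.
\item $\hf_H$ is faithful, that is, every $aYD$-module is a quotient of an injective comodule.
\end{enumerate}
\end{theorem}

\begin{remark}
The analogous statement for comodules over a coalgebra is false: a coalgebra can generate its right comodules without being a projective right comodule \cite{iovanov}. Proposition \ref{duality} supplies the left-right symmetry that is missing there.
\end{remark}

\section{The correspondence and integrals.}\label{intsec}

We first show that an integral gives the correspondence, and then turn to the converse.

\subsection{The case $J\neq0$.}

If $J\neq0$, then $\dim J=1$, the comodule $H$ is projective, and $H$ is a direct sum of finite dimensional subcomodules. See \cite{lin}, \cite[Sections 5.3 and 5.4]{dnr}, and \cite[Section 2]{ac}.

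\begin{theorem}\label{integral}
The functor $\hf$ is an equivalence from comodules to contramodules if and only if $J\neq0$. In that case $\hf_H$ and $\hf_{st}$ are equivalences.
\end{theorem}
\begin{proof}
Necessity follows from $\widehat k=J$, as in \cite[Lemma 4.2]{sh}. Let $0\neq\lambda\in J$. Since $H$ is projective, $\hf$ is exact. For any comodule $M$, the tensor product comodule $M\ot H$ is injective, and $Id\ot\lambda$ maps it colinearly onto $M$. So $\hf$ is faithful. Now apply Lemma \ref{formal} and \eqref{implications}.
\end{proof}

Fix $0\neq\lambda\in J$ and a decomposition $H=\bigoplus_iE_i$ into finite dimensional subcomodules. Let $p_i$ be the projections and put $\epsilon_i=\epsilon p_i\in H^*$. The description of the cosemisimple case in \cite[Theorem 4.5]{sh} extends as follows.

\begin{proposition}\label{explicit}
For every contramodule $N$, the map $n\mapsto(\epsilon_in)_i$ is a bijection $N\to\prod_i\epsilon_iN$. For $N=\widehat M$, the map $m\mapsto\lambda(S(m_1)-)m_0$ identifies $M$ with $\bigoplus_i\epsilon_iN$. Every finite dimensional contramodule is rational, that is, $\alpha$ factors through $\Hom(C,N)$ for a finite dimensional subcoalgebra $C$.
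\end{proposition}
\begin{proof}
By Theorem \ref{integral} we may take $N=\widehat M$. We have $p_i(h)=\epsilon_i(h^1)h^2$, so $\epsilon_i\phi=\phi p_i$ and $\epsilon_iN=\Hom(E_i,M)^H$. This gives the first claim.

For finite dimensional $M$ the second claim is Lemma \ref{fd}, since the product then has only finitely many nonzero factors. The general case follows by taking the union over the finite dimensional subcomodules of $M$.

If $N$ is finite dimensional, its elements are determined by their restrictions to a fixed finite sum $E$ of the $E_i$. For $h\in E$, the value $\alpha(\theta)(h)=\theta(h^1)(h^2)$ depends only on the restriction of $\theta$ to the subcoalgebra generated by $E$.
\end{proof}

\begin{remark}
The adjunction also lifts to the generalized Yetter-Drinfeld categories \cite[Proposition 5.5]{sh}. So for $J\neq0$ it is an equivalence between $YD_{i-1}$-modules and $YD_{i+1}$-contramodules for every $i$. Moreover, in the setting and notation of \cite[Proposition 2.10]{sh}, we obtain
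$$\widehat{HC}{}^n_H(A,N)\simeq HC^{n,H}(A\rtimes H,N')$$
for every $H$-module algebra $A$ and \emph{every} stable $aYD$-contramodule $N$.
\end{remark}

\subsection{Finite dimensional quotients.}

Any proof of the converse must use the precise form of \eqref{ayd}. For instance, let $H=k[x]$ in characteristic $0$, with $x$ primitive, and replace $S(h^1)$ by $h^1$ in \eqref{ayd}. The resulting objects are the modules over the Weyl algebra $\partial x-x\partial=2$ on which $\partial$ is locally nilpotent. They are all injective comodules, so $\hf$ is exact and faithful on them, although $J=0$.

\begin{proposition}\label{quotient}
Suppose that $J=0$ and that some $aYD$-module $M$ has a nonzero finite dimensional quotient comodule $X$. Then $\hf_H$ is neither faithful nor essentially surjective. If $M$ is stable, the same is true of $\hf_{st}$.
\end{proposition}
\begin{proof}
By Lemma \ref{fd} we have $\widehat X=0$, so $M$ is not divisible and faithfulness fails.

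Give the full linear dual $M^*$ the module and contramodule structures
$$(h\mu)(m)=\mu(S(h)m),\qquad\alpha(f)(m)=f(S^{-1}(m_1))(m_0).$$
Both sides of \eqref{aydc} send $m$ to $f(S(h^3)S^{-1}(m_1)h^1)(S(h^2)m_0)$, and $\sigma(\mu)(m)=\mu(m_1m_0)$. So $M^*$ is an $aYD$-contramodule, and it is stable if $M$ is. Its nonzero subspace $X^*$ is killed by $C^\perp\subset H^*$ for some finite dimensional subcoalgebra $C$.

Suppose that $M^*\simeq\widehat L$. Then some nonzero $\phi\in\widehat L$ is killed by $C^\perp$, which means that $h^1\ot\phi(h^2)\in C\ot L$ for all $h$. Choose $\nu\in L^*$ with $\nu\phi\neq0$. Then $\psi(h)=h^1\nu\phi(h^2)$ is a nonzero map of left comodules $H\to C$. Hence $S^{-1}\psi S$ is a nonzero map of right comodules $H\to S^{-1}(C)$. This contradicts Lemma \ref{fd}.
\end{proof}

Recall that $S^2$ is \emph{inner} if $S^2(h)=uhu^{-1}$ for a unit $u\in H$, and \emph{coinner} if $S^2(h)=\mu(h^1)h^2\mu^{-1}(h^3)$ for a unit $\mu\in H^*$. The first holds for quasitriangular Hopf algebras and the second for coquasitriangular ones. Both hold if $H$ is commutative or cocommutative. A modular pair in involution amounts to a one dimensional stable $aYD$-module \cite{hkrs}.

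\begin{lemma}\label{examples}
Some stable $aYD$-module has a nonzero finite dimensional quotient comodule in each of the following cases: $S^2$ is coinner; $S^2$ is inner; $H$ is finitely generated as a right module over a Hopf subalgebra $K$ with $S^2|_K=Id$.
\end{lemma}
\begin{proof}
In the first case $S(h^1)\mu(h^2)=\mu(h^1)S^{-1}(h^2)$, so $\mu(h^2)h^3S(h^1)=\mu(h)1$. Thus $\mu:H^{\ad}\to k$ is a colinear surjection.

In the second case take $N=k$ in \eqref{cofree}. This is $H$ with the action $h\cdot x=h^2xS(h^1)$, and it is stable because $x^3x^1S(x^2)=x$. The element $z=u^{-1}$ satisfies $h\cdot z=h^2S^{-1}(h^1)z=\epsilon(h)z$. In any $aYD$-module, \eqref{ayd} gives
$$h\cdot m_0\ot m_1=(h^2\cdot m)_0\ot S^{-1}(h^3)(h^2\cdot m)_1S^2(h^1).$$
For $m=z$ the right side is $z_0\ot S^{-1}(h^2)z_1S^2(h^1)$. So the finite dimensional subcomodule generated by $z$ is a stable $aYD$-submodule.

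In the third case let $K^+=K\cap\ker\epsilon$. For $a\in K^+$ we have $a^2S(a^1)=0$, so $K^+$ is a subcomodule of $H^{\ad}$. Hence $H/HK^+$ is a stable $aYD$-module. It is finite dimensional, and it is nonzero because $\epsilon$ factors through it.
\end{proof}

\subsection{Obstructions from stability.}

When no finite dimensional quotient is available, we use $\sigma$ instead. Since $H^{\ad}$ is stable, every colinear map $f:H\to H^{\ad}$ satisfies
\begin{equation}\label{key}
h^2f(h^1)=f(h).
\end{equation}
If $\hf_{st}$ is faithful, then $H^{\ad}$ is divisible, and the hypothesis of the next proposition holds. The filtration in its proof is the one used in \cite{radford,ac}.

\begin{proposition}\label{coradical}
Suppose that $1=\sum_{i=1}^rf_i(w_i)$, with $w_i\in H$ and colinear $f_i:H\to H^{\ad}$. Then $H$ is generated as a Hopf algebra by its coradical and $w_1,\dots,w_r$.
\end{proposition}
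\begin{proof}
Let $K$ be the Hopf subalgebra that they generate, and suppose that $K\neq H$. Put $K_0=K$ and $K_n=\Delta^{-1}(K\ot H+H\ot K_{n-1})$. These subcoalgebras exhaust $H$, because $K$ contains the coradical. In particular $K_1\neq K$. By induction $KK_n\subset K_n$, so each $K_n/K_{n-1}$ is a left Hopf module over $K$. It is therefore a free $K$-module on any basis of its coinvariants.

Choose $x\in K_1$ with $\epsilon(x)=0$ whose class in $K_1/K$ is a nonzero coinvariant. Then $\Delta(x)-1\ot x\in H\ot K$, and $x$ belongs to a basis of the left $K$-module $H$. Let $h\mapsto\bar h$ be the projection onto the right $H$-module $H/K^+H$. We get
$$\bar x\neq0,\qquad x^1\ot\overline{x^2}=1\ot\bar x+x\ot\bar1.$$
Since $\overline{ah}=\epsilon(a)\bar h$ for $a\in K$, it follows that for $w\in K$
$$(wx)^1\ot\overline{(wx)^2}=w\ot\bar x+wx\ot\bar1.$$
Now apply \eqref{key} to $f_i$ and $h=w_ix$, and project. This gives
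$$\bar xf_i(w_i)+\overline{f_i(w_ix)}=\overline{f_i(w_ix)}.$$
So $\bar xf_i(w_i)=0$ for every $i$. Summing over $i$ gives $\bar x=0$, a contradiction.
\end{proof}

Recall that $H$ is \emph{connected} if its coradical is $k$.

\begin{proposition}\label{connected}
If $H\neq k$ is connected and $k$ has characteristic $0$, then $\widehat{H^{\ad}}=0$.
\end{proposition}
\begin{proof}
Let $H_n$ be the coradical filtration and $R$ the associated graded Hopf algebra. Then $R$ is commutative \cite[Theorem 11.2.5]{sweedler}, hence a polynomial algebra by the theorem of Hopf and Leray \cite{mm}.

Suppose that $0\neq f\in\widehat{H^{\ad}}$, and put $d(h)=h-\epsilon(h)1$. Equation \eqref{key} reads $d(h^2)f(h^1)=0$. Let $n$ be least with $f(H_n)\neq0$. Then $f$ and $d$ induce nonzero maps $f_n:R_n\to H$ and $d_1:R_1\to H$, which we extend by zero to the other degrees. Since $\Delta(H_{n+1})\subset\sum_iH_i\ot H_{n+1-i}$, we obtain
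\begin{equation}\label{leading}
d_1(r^2)f_n(r^1)=0\qquad(r\in R).
\end{equation}

Choose a finitely generated graded Hopf subalgebra of $R$ on which $f_n$ and $d_1$ are both nonzero. By the Milnor-Moore theorem \cite{mm}, its graded dual is an enveloping algebra $U(\mathfrak n)$. So \eqref{leading} says that two nonzero elements of $U(\mathfrak n)^{op}\ot H$ have product zero. But this algebra is a domain, because the tensor product of the Poincar\'e-Birkhoff-Witt and coradical filtrations has associated graded algebra $\operatorname{Sym}(\mathfrak n)\ot R$.
\end{proof}

The last two obstructions also use modules that are not stable.

\begin{proposition}\label{further}
Suppose that $\hf_H$ is an equivalence.
\begin{enumerate}
\item If the coradical of $H$ is a Hopf subalgebra and $\Mc^H$ has finite global dimension, then $H$ is cosemisimple.
\item If $k$ has characteristic $0$ and $H$ is pointed or left noetherian, then $H$ has no nonzero primitive element.
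\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{covers} there is an exact sequence $\cdots\to F(I_1)\to F(I_0)\to H^{\ad}\to0$ in which every $F(I_n)$ is an injective comodule. By dimension shifting, $H^{\ad}$ is an injective comodule. So there is a colinear $f:H\to H^{\ad}$ with $f(1)=1$, and Proposition \ref{coradical} shows that $H$ equals its coradical.

(2) Let $x\neq0$ be primitive, so that it generates a polynomial algebra. By \eqref{sigmafree}, $\sigma$ acts on $k[x]\ot k[x]=k[x,t]\subset F(H)$ by the substitution $t\mapsto t+x$. Hence $(\sigma-1)^n(1\ot x^n)=n!\,x^n\ot1$, which is a nonzero element of $F(k)$. Lemma \ref{finiterank} gives $e:F(H)\to F(W)$ that is the identity on $F(k)$. For every $n$, the element $e(1\ot x^n)$ is then killed by $(\sigma-1)^{n+1}$ but not by $(\sigma-1)^n$. So the submodules $\ker(\sigma-1)^n$ of $F(W)$ increase strictly. This is impossible if $H$ is left noetherian.

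If $H$ is pointed, then $F(W)$ has a filtration of length $\dim W$ whose quotients are copies of $H$. On each, $\sigma$ is right multiplication by a grouplike $g$. Now $H$ is free over the group algebra $k\langle g\rangle$ \cite{radford}, and this group algebra is a domain or semisimple. So right multiplication by $g-1$ and by $(g-1)^2$ have the same kernel. The chain $\ker(\sigma-1)^n$ in $F(W)$ is therefore constant from $n=\dim W$ on, again a contradiction.
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{summary}
Suppose that $H$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $H$ has a nonzero finite dimensional stable $aYD$-module, for example one given by a modular pair in involution.
\item[(b)] $S^2$ is inner or coinner.
\item[(c)] $H$ is a finitely generated right module over a Hopf subalgebra on which $S^2=Id$.
\item[(d)] $H$ is a directed union of Hopf subalgebras, each of which contains the coradical and has a nonzero integral.
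\item[(e)] $H$ is connected and $k$ has characteristic $0$.
\end{enumerate}
Then the following are equivalent: $J\neq0$; $\hf_H$ is an equivalence; $\hf_{st}$ is an equivalence; $\hf_{st}$ is faithful. In cases (a)--(c) they are also equivalent to the essential surjectivity of $\hf_{st}$.

The first two statements are also equivalent if $H$ has a nonzero finite dimensional $aYD$-module, or satisfies the hypotheses of either part of Proposition \ref{further}.
\end{theorem}
\begin{proof}
By Theorem \ref{integral} and \eqref{implications}, each of the four statements implies the next, and the third implies essential surjectivity. In cases (a)--(c) the converses follow from Lemma \ref{examples} and Proposition \ref{quotient}. Suppose that $\hf_{st}$ is faithful. In case (d), Proposition \ref{coradical} shows that $H$ is one of the given subalgebras. In case (e), Proposition \ref{connected} gives $H=k$. Either way $J\neq0$. The last assertion follows from Propositions \ref{quotient} and \ref{further}, since a cosemisimple Hopf algebra has a nonzero integral.
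\end{proof}

\section{Infinite tensor powers.}\label{tensorsec}

This section shows what removing the hypotheses of Theorem \ref{summary} would involve. Let $k$ be algebraically closed and let $B$ be a finite dimensional Hopf algebra. Let $L_i$ be its simple comodules and $P_i$ their injective hulls. The \emph{Cartan matrix} has entries $[P_i:L_j]$, and we regard it as a matrix over $k$.

The character of a finite dimensional comodule $X$ with coaction matrix $(u_{ij})$ is $\chi_X=\sum u_{ii}\in B$. Characters are additive on exact sequences and multiplicative on tensor products, and the $\chi_{L_i}$ are linearly independent. Since tensoring with a comodule preserves injectives, the span $\mathcal P$ of the $\chi_{P_i}$ is an ideal in the span of all characters. Thus the Cartan matrix is invertible if and only if $1\in\mathcal P$.

\begin{lemma}\label{characters}
We have $\mathcal P=\{f(1)\mid f\in\Hom(B,B^{\ad})^B\}$.
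\end{lemma}
\begin{proof}
For finite dimensional $X$, the map $c:X\ot X^*\to B^{\ad}$ given by $x_j\ot x^i\mapsto u_{ij}$ is colinear, because $\rho(u_{ij})=\sum_{a,b}u_{ab}\ot u_{bj}S(u_{ia})$. The coinvariants of $X\ot X^*$ are the colinear endomorphisms of $X$, and $c(Id)=\chi_X$. If $X$ is injective, then so is $X\ot X^*$. The map $k\to X\ot X^*$ sending $1$ to $Id$ then extends to $B$, so $\chi_X$ has the form $f(1)$.

Conversely, take $X=B$, so that $c$ is surjective. Since $B$ is a projective comodule, any $f$ lifts along $c$. Hence $f(1)=c(\theta)$ for a colinear endomorphism $\theta$ of $B$. Each generalized eigenspace $B_\gamma$ of $\theta$ is a summand of $B$, and so is injective. It is filtered by the subcomodules $\ker(\theta-\gamma)^n$, on whose successive quotients $\theta$ is the scalar $\gamma$. Taking the trace gives $c(\theta)=\sum_\gamma\gamma\chi_{B_\gamma}\in\mathcal P$.
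\end{proof}

\begin{theorem}\label{cartan}
Let $H=B^{\ot\infty}$ be the union of the $B^{\ot n}$ along the maps $w\mapsto w\ot1$. Then $J\neq0$ if and only if $B$ is cosemisimple. On the other hand, the following are equivalent.
\begin{enumerate}
\item $\hf_H$ is an equivalence.
\item $\hf_{st}$ is an equivalence.
\item The Cartan matrix of $B$-comodules is invertible over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a given $n$, identify $B$ with the $(n+1)$-st tensor factor of $H$. Let $\pi:H\to B$ be the Hopf algebra map that applies $\epsilon$ to all other factors. For $w\in B^{\ot n}$, the map $b\mapsto wb$ is $B$-colinear, where $H$-comodules are viewed as $B$-comodules through $\pi$. So is $\pi:H^{\ad}\to B^{\ad}$.

If $\lambda\in J$ and $\lambda(w)\neq0$ for some $w\in B^{\ot n}$, then $b\mapsto\lambda(wb)$ is an integral on $B$ that does not vanish at $1$. So $B$ is cosemisimple. Conversely, the infinite tensor power of an integral on $B$ with value $1$ at $1$ is a nonzero integral on $H$.

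We know that (1) implies (2). Assume (2). Then $1=\sum f_i(w_i)$ for finitely many colinear $f_i:H\to H^{\ad}$, with all $w_i$ in some $B^{\ot n}$. The map $b\mapsto\sum\pi f_i(w_ib)$ from $B$ to $B^{\ad}$ is colinear and sends $1$ to $1$. By Lemma \ref{characters}, (3) holds.

Assume (3), and choose a colinear $f:B\to B^{\ad}$ with $f(1)=1$. Let $X$ be a finite dimensional $H$-comodule. It is a comodule over some $K=B^{\ot n}$. Write $H=K\ot D$, where $D$ is the tensor product of the remaining factors. Then
$$F(X)=F_K(X)\ot D^{\ad}$$
as comodules over $K\ot D$, where $F_K$ is the free module functor for $K$. The first factor is divisible over $K$, by Theorem \ref{integral} applied to the finite dimensional Hopf algebra $K$. The map $f^{\ot\infty}:D\to D^{\ad}$ is well defined and colinear, and it sends $1$ to $1$. The image of the counit at $D^{\ad}$ is therefore a left ideal containing $1$, so the second factor is divisible over $D$. It follows that $F(X)$ is a quotient of a direct sum of copies of $K\ot D=H$. Thus every $aYD$-module is divisible, and Theorem \ref{criterion} gives (1).
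\end{proof}

\begin{remark}
A non-cosemisimple $B$ with invertible Cartan matrix would give a Hopf algebra with $J=0$ for which $\hf_H$ and $\hf_{st}$ are equivalences. We do not know whether such a $B$ exists, or whether there is a counterexample of some other kind. By Propositions \ref{quotient} and \ref{coradical}, if $J=0$ and $\hf_H$ is an equivalence, then $H$ is finitely generated over its coradical and no $aYD$-module has a nonzero finite dimensional quotient comodule.
\end{remark}

\end{document}
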